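\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\uni}{\mathfrak u}
\newcommand{\orbit}{\mathcal O}
\newcommand{\C}{\mathbf C}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sm}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{Two inequalities and the normal nilpotent varieties in $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sommers' classification of the nilpotent orbits in
$E_6$ with normal closure. It rests on two inequalities that restrict the
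generators of the ring of functions on the cotangent bundle of a flag variety.
\end{abstract}

\maketitle

\section{Introduction}

The closure of a nilpotent orbit in a complex simple Lie algebra need not be
normal. The nilpotent cone is normal, by Kostant \cite{Ko1}, and so is every
orbit closure in type $A$, by Kraft and Procesi \cite{KP1}. The other classical
types were settled in \cite{KP2} and \cite{So2}, type $G_2$ by Kraft \cite{Kr},
and type $F_4$ by Broer \cite{Br4}. In arbitrary type, Kempf \cite{Ke} and
Hesselink \cite{He} proved normality for certain small orbits, and Broer
\cite{Br2} for certain large ones (see also \cite{JS}). For $E_6$ the answer
is due to Sommers \cite{So1}. We state it with Bala--Carter labels.

\begin{thm}\label{main}
Of the $21$ nilpotent orbits in $E_6$, the five orbits
$$A_4,\quad A_3+A_1,\quad A_3,\quad 2A_2,\quad A_2+A_1$$
have non-normal closure. The closures of the remaining sixteen are normal:
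\begin{gather*}
E_6,\ E_6(a_1),\ D_5,\ E_6(a_3),\ D_5(a_1),\ A_5,\ A_4+A_1,\ D_4,\ D_4(a_1),\\
2A_2+A_1,\ A_2+2A_1,\ A_2,\ 3A_1,\ 2A_1,\ A_1,\ 0.
\end{gather*}
\end{thm}

The proof in \cite{So1} descends the closure order one orbit at a time. Each
step has its own Koszul resolution, with up to eleven terms, whose cohomology
is found weight by weight with the help of a theorem on cotangent bundles of
Grassmannians \cite{So3}. Several of the longer calculations are only
summarized there.

Our purpose is to replace these calculations by estimates. We ask which
representations could be needed, besides the constants, to generate the
functions on $T^*(G/P)$ over the polynomials on $\g$. When the Levi factor of
$P$ is small, we bound the length of their highest weights. When $P$ is
maximal, we bound their Casimir eigenvalues from above and below. In the cases
that concern us, only the representations of dimensions $78$ and $650$ survive,
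and these are excluded by a count. This handles ten Richardson orbits,
independently of one another. The three normal closures of non-special orbits
then come from two quartic hypersurfaces and the twisted cubic, and the
smallest orbits are covered by Kempf's theorem.

Several ingredients are borrowed. The use of the Koszul complex goes back to
\cite{Ke} and \cite{He}. The induction in Proposition \ref{length} is modelled
on the one by which Broer studies line bundles on $T^*(G/B)$ \cite{Br1},
\cite{Br3}, and Proposition \ref{casimir} builds on an inequality of Kostant
\cite{Ko2}. Counting derivatives of invariants, which also gives
non-normality, is Richardson's method \cite{Ri}. The passage from a special
orbit to a non-special one below it follows \cite{So1}, where the weights in
Sections \ref{quartics} and \ref{cubic} already appear. For the orbit $A_5$ we
keep Sommers' three changes of parabolic, and prove the rank two statement that
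they require. No result of \cite{So1} or \cite{So3} is assumed.

\section{Notation}\label{notation}

Let $G$ be the adjoint group of type $E_6$ over $\C$, with Lie algebra $\g$,
maximal torus $T$, roots $\Phi$ and Weyl group $W$. The simple roots $\Pi$ are
numbered so that $\al_1,\dots,\al_5$ form a chain and $\al_6$ is joined to
$\al_3$. The $\om_i$ are the fundamental weights, $\rho$ is their sum, and
$\theta=\om_6$ is the highest root. We write $(a_1,\dots,a_5;a_6)$ for
$\sum a_i\al_i$, and $[a_1,\dots,a_5;a_6]$ for a weighted Dynkin diagram. The
sum of a set $\Gamma$ of roots is $\sm\Gamma$. The invariant form is scaled so
that $|\al|^2=2$ for every root, and we put
$$Q(\la)=|\la+\rho|^2-|\rho|^2=|\la|^2+(\la,2\rho).$$
For dominant $\mu$, this is the Casimir eigenvalue on the irreducible module
$V_\mu$. All weights of $G$-modules lie in the root lattice.

The Borel subgroup $B$, its Lie algebra $\bo$ and its nilradical $\uni$
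correspond to the \emph{negative} roots. For a $B$-module $F$, we write
$H^i(F)$ for the cohomology of the associated bundle on $G/B$. A weight also
denotes the corresponding one-dimensional $B$-module. For a $B$-stable subspace
$V\subset\uni$ we set
$$H^i(V;F)=\bigoplus_{n\ge0}H^i(S^nV^*\otimes F).$$

A subset $J\subset\Pi$ determines a parabolic subgroup $P_J\supset B$, with Lie
algebra $\p_J$, nilradical $\uni_J$, Levi factor $L_J$ and positive Levi roots
$\Phi_J^+$. Then $G\cdot\uni_J$ is the closure of the Richardson orbit
$\orbit_J$, which has dimension $2\dim\uni_J$ and meets $\uni_J$ in a single
dense $P_J$-orbit. Any nilpotent orbit $\orbit$ satisfies
$\dim(\orbit\cap\uni)=\frac12\dim\orbit$. For these facts, and for the
dimensions, diagrams, closure order and component groups of the orbits, see
\cite{Ca}, \cite{CM}, \cite{Sp}. We need the following Richardson orbits.
$$
\begin{array}{l|l|c||l|l|c}
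J&\orbit_J&\dim&J&\orbit_J&\dim\\ \hline
\emptyset&E_6&72&A_3&A_4&60\\
A_1&E_6(a_1)&70&2A_2+A_1&D_4(a_1)&58\\
2A_1&D_5&68&A_4+A_1&A_2+2A_1&50\\
3A_1&E_6(a_3)&66&D_4&2A_2&48\\
A_2+A_1&D_5(a_1)&64&A_5&A_2&42\\
A_2+2A_1&A_4+A_1&62&D_5&2A_1&32\\
2A_2&D_4&60&&&
\end{array}
$$

\section{Method of proof}

Let $Y_J=G\times^{P_J}\uni_J$. Its ring of functions is
$R_J=\bigoplus_n R_{J,n}$, where $R_{J,n}=H^0(S^n\uni_J^*)$. As $Y_J$ is smooth,
$R_J$ is a normal domain. The image of $\C[\g]$ in $R_J$ is the coordinate ring
of $\overline{\orbit}_J$.

Call a dominant weight $\mu$ \emph{extra for $J$ in degree $n\ge1$} if $V_\mu$
occurs in $R_{J,n}/\g^*R_{J,n-1}$. If no weight is extra, then $\C[\g]\to R_J$
is onto, and so $\overline{\orbit}_J$ is normal. Extra weights are detected by
the following lemma.

\begin{lem}\label{koszul}
Let $\eta$ be a weight and $n\ge1$. Suppose that
$H^i(S^m\uni_J^*\otimes\eta)=0$ whenever $i>0$ and $m<n$. Then
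$$H^{n+i}(\wedge^n\p_J\otimes\eta)\simeq H^i(S^n\uni_J^*\otimes\eta)
\quad\text{for } i>0,$$
and $H^n(\wedge^n\p_J\otimes\eta)$ is the cokernel of
$\g^*\otimes H^0(S^{n-1}\uni_J^*\otimes\eta)\to H^0(S^n\uni_J^*\otimes\eta)$.
\end{lem}

\begin{proof}
The Killing form identifies the kernel of $\g^*\to\uni_J^*$ with $\p_J$. Hence
there is an exact Koszul sequence
$$0\to\wedge^n\p_J\to\wedge^n\g^*\to\wedge^{n-1}\g^*\otimes\uni_J^*\to\dots\to
\g^*\otimes S^{n-1}\uni_J^*\to S^n\uni_J^*\to0.$$
Tensor it with $\eta$. The $n$ middle terms have no higher cohomology, because
$\wedge^j\g^*$ is a $G$-module. Both claims follow by dimension shifting.
\end{proof}

The non-special orbits are reached from subvarieties of $\uni_J$.

\begin{lem}\label{descent}
Suppose that no weight is extra for $J$. Let $Z\subset\uni_J$ be a closed,
irreducible, normal, $P_J$-stable subvariety of codimension $r>0$, and let
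$\mathcal I$ be the ideal sheaf of $G\times^{P_J}Z$ in $Y_J$. If
$H^1(Y_J,\mathcal I)=0$, then $G\cdot Z$ is normal. It is the closure of an
orbit $\orbit$ with $\dim\orbit_J-2r\le\dim\orbit<\dim\orbit_J$.
\end{lem}

\begin{proof}
The set $G\cdot Z$ is closed and irreducible, so it is the closure of a
nilpotent orbit $\orbit$. The maps $\C[\g]\to R_J\to\C[G\times^{P_J}Z]$ are
onto, so its coordinate ring is the normal domain $\C[G\times^{P_J}Z]$. Since
$Z$ misses the dense $P_J$-orbit in $\uni_J$, we have $\orbit\ne\orbit_J$.
Finally $\orbit\cap Z$ is dense in $Z$, so
$\dim\orbit\ge2\dim Z=\dim\orbit_J-2r$.
\end{proof}

\section{Tools}

We use four standard results.

\smallskip
\noindent{\bf (B)} (Bott; see \cite{De}.) If $V_\mu$ occurs in $H^i(F)$, then
$\mu+\rho=w(\la+\rho)$ for some weight $\la$ of $F$ and some $w\in W$ of length
$i$. In particular $\mu\ge\la$ and $Q(\mu)=Q(\la)$. If $F$ is a $P_J$-module,
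then $\la$ can be chosen dominant for $L_J$.

\smallskip
\noindent{\bf (D)} (Demazure \cite{De}.) Let $\al\in\Pi$, let $F$ be a
$P_{\{\al\}}$-module, and suppose that $m=-(\la,\al)\ge1$. Then
$H^i(F\otimes\la)\simeq H^{i-1}(F\otimes(\la+(m-1)\al))$ for all $i$. If $m=1$,
all these groups vanish.

\smallskip
\noindent{\bf (V)} (Broer \cite[Theorem 2.2]{Br2}, from Grauert--Riemenschneider
vanishing.) If $\la$ is a dominant character of $P_J$, then $H^i(\uni_J;\la)=0$
for $i>0$.

\smallskip
\noindent{\bf (M)} (Borho--Kraft \cite{BK}; see also \cite{Mc}.) For a
finite-dimensional $G$-module $V$, we have
$\dim\Hom_G(V^*,R_J)=\dim V^{L_J}$.

\smallskip
By (V) and Lemma \ref{koszul},
\begin{equation}\label{extra}
\mu\text{ is extra for $J$ in degree }n\iff
V_\mu\text{ occurs in }H^n(\wedge^n\p_J).
\end{equation}

Our first tool excludes individual weights. By a \emph{covariant} we mean a
$G$-equivariant polynomial map from $\g$ to a $G$-module.

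\begin{lem}\label{count}
Suppose that there are $\dim V^{L_J}$ homogeneous covariants $\g\to V$ of
distinct degrees, none of which vanishes on $\orbit_J$. Then no constituent of
$V^*$ has extra highest weight. In particular, $0$ is never extra, and $\theta$
is not extra if $P_J$ is maximal.
\end{lem}

\begin{proof}
The covariants give independent elements of $\Hom_G(V^*,R_J)$, which form a
basis by (M). So every copy in $R_J$ of a constituent of $V^*$ lies in the image
of $\C[\g]$. For the last statement use a constant and the identity map of
$\g$, noting that $\dim\g^{L_J}=6-|J|$.
\end{proof}

Our second tool bounds the length of an extra weight. Put
$$T^k(\p_J,\la)=\bigoplus_{n\ge0}H^{n+k}(\wedge^n\p_J\otimes\la),\qquad
T^k(\la)=T^k(\bo,\la).$$

\begin{prop}\label{length}
If $k\ge0$ and $V_\mu$ occurs in $T^k(\la)$, then $|\mu|^2\le|\la|^2-2k$.
\end{prop}

\begin{proof}
Suppose that $k=0$. By (B), $\mu+\rho=w(\la+\rho-\sm\Delta)$ for some
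$\Delta\subset\Phi^+$. As $\rho-\sm\Delta$ is a weight of $V_\rho$, we have
$w(\rho-\sm\Delta)\le\rho$. Thus $\mu\le w\la$, and
$|\mu|^2\le(\mu,w\la)\le|\mu||\la|$.

Now let $k\ge1$. If $\la$ is dominant, then $T^k(\la)=0$ by (V) and Lemma
\ref{koszul}. Otherwise choose $\al\in\Pi$ with $m=-(\la,\al)\ge1$, and put
$\p=\p_{\{\al\}}$. The exact sequences
$0\to\wedge^n\bo\to\wedge^n\p\to\wedge^{n-1}\bo\otimes\al\to0$ give, for every
weight $\nu$, a long exact sequence
$$\dots\to T^k(\nu+\al)\to T^k(\nu)\to T^k(\p,\nu)\to T^{k+1}(\nu+\al)\to\cdots.$$
By (D), the group $T^k(\p,\la)$ is zero if $m=1$, and is
$T^{k-1}(\p,\la+(m-1)\al)$ if $m\ge2$. Using the sequence for $\nu=\la$ and for
$\nu=\la+(m-1)\al$, we see that $V_\mu$ occurs in one of
$$T^k(\la+\al),\qquad T^k(\la+m\al),\qquad T^{k-1}(\la+(m-1)\al),$$
the last only when $m\ge2$. Here
$$|\la+m\al|^2=|\la|^2,\qquad|\la+\al|^2=|\la+(m-1)\al|^2=|\la|^2-2(m-1).$$
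So the bound for any of these three groups implies the bound for $T^k(\la)$.
The weight involved is greater than $\la$ and no longer than $\la$. We conclude
by induction on the finite number of weights with these two properties.
\end{proof}

\begin{cor}\label{smalllevi}
Suppose that $J$ has $r$ components of type $A_2$ and that its other components
have type $A_1$. Then every extra weight satisfies $|\mu|^2\le2r$.
\end{cor}

\begin{proof}
The module $\wedge^n\p_J$ is filtered by the modules
$\wedge^{n-|\Gamma|}\bo\otimes\sm\Gamma$ with $\Gamma\subset\Phi_J^+$. By
\eqref{extra}, $V_\mu$ occurs in some $T^{|\Gamma|}(\sm\Gamma)$. Hence
$$|\mu|^2\le|\sm\Gamma|^2-2|\Gamma|
=2\sum_{\{\gamma,\gamma'\}\subset\Gamma}(\gamma,\gamma'),$$
where the sum is over unordered pairs of distinct roots. Only pairs within an
$A_2$ component contribute. The three positive roots of such a component have
inner products $1,1,-1$, so its contribution to the sum is at most $1$.
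\end{proof}

Our third tool concerns the maximal parabolics $J=\Pi\setminus\{\al_k\}$ in the
following table, which defines two functions $u$ and $v$ in each case.
$$
\begin{array}{c|l|c|c|l|l}
k&J&c&d&u(n)&v(n)\\ \hline
6&A_5&12&9&\max(12n,\,18n-42)&11n+n^2/2\\
2&A_4+A_1&10&7&\max(10n,\,14n-24)&9n+3n^2/10\\
3&2A_2+A_1&6&5&\max(6n,\,10n-16)&7n+n^2/6
\end{array}
$$
Here $c$ is the maximum of $2r$, and $d$ is the sum of $\lfloor r^2/4\rfloor$,
over the components $A_{r-1}$ of $J$.

\begin{prop}\label{casimir}
Let $J$ be as in the table and $n\ge1$.
\begin{enumerate}
\item Every weight $\la$ of $\wedge^n\p_J$ satisfies $Q(\la)\le u(n)$.
\item If $\mu$ is dominant and $(\mu,\om_k)\ge n$, then $Q(\mu)\ge v(n)$.
\item We have $u(n)<v(n)$, except when $k=6$, $n\le2$ or $k=2$, $n\le3$. In
these cases $u(n)\le30$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\la=\sm\Gamma-\sm\Delta$, where $\Gamma\subset\Phi_J^+$ and
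$\Delta\subset\Phi^+$ are disjoint sets of sizes $a$ and $b$, with $a+b\le n$.
Then
$$Q(\la)=Q(\sm\Gamma)+Q(-\sm\Delta)-2(\sm\Gamma,\sm\Delta).$$
Kostant proved that the Casimir eigenvalues on the $j$-th exterior power of a
simple Lie algebra are at most $j$ times the eigenvalue on the algebra itself
\cite{Ko2}. For $\mathfrak{sl}_r$ the latter is $2r$. On the weights of an
irreducible module, $Q$ is largest at the highest weight. Applying this to each
component of $J$ gives $Q(\sm\Gamma)\le ca$. Next, $Q(-\sm\Delta)\le0$, because
$\rho-\sm\Delta$ is a weight of $V_\rho$.

For the last term, a root $\delta\in\Phi^+$ has inner product $-1$ with at most
$\lfloor r^2/4\rfloor$ positive roots of a component $A_{r-1}$. Indeed, if
$\delta$ lies in the component, there are at most $r-2$ such roots. If not, it
restricts to a weight of some $\wedge^j\C^r$, which is orthogonal to all but
$j(r-j)$ positive roots. Altogether,
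$$Q(\la)\le ca+2b\min(a,d).$$
If $a\le c/2$, this is at most $cn$. Otherwise $b\le n-c/2-1$, and it is at most
$cn+(2d-c)(n-c/2-1)$. These are the two entries of $u(n)$.

(2) We have $2\rho=\sm{\Phi_J^+}+\kappa\om_k$, where
$\kappa=2-(\sm{\Phi_J^+},\al_k)$ equals $11,9,7$ in the three rows. Also
$|\om_k|^2=2,\,10/3,\,6$. For dominant $\mu$ we get $(\mu,2\rho)\ge\kappa n$,
and the Cauchy--Schwarz inequality gives $|\mu|^2\ge n^2/|\om_k|^2$.

(3) Subtracting the second entry of $u(n)$ from $v(n)$ gives positive multiples
of
$$n^2-14n+84,\qquad3n^2-50n+240,\qquad n^2-18n+96,$$
which have no real zeros. Subtracting the first entry gives positive multiples
of $n(n-2)$, $n(3n-10)$ and $n(n+6)$.
\end{proof}

\section{$E_6$, $E_6(a_1)$, $D_5$, $E_6(a_3)$}\label{top}

These are the orbits $\orbit_J$ for which $J$ consists of orthogonal roots.
Corollary \ref{smalllevi} shows that only $0$ could be extra, and Lemma
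\ref{count} excludes it. So the four closures are normal, as Kostant and Broer
proved.

\section{$D_5(a_1)$, $A_4+A_1$, $D_4$}

Let $M$ be a $27$-dimensional irreducible $\g$-module. The dominant weights in
the root lattice with $|\mu|^2\le4$ are $0$, $\theta$ and $\om_1+\om_5$, of
squared lengths $0$, $2$ and $4$. They are the highest weights of the three
constituents of $\End M$. The restriction of $M$ to the Levi subalgebra
$\mathfrak{so}_8$ is the sum of the three $8$-dimensional modules and three
trivial ones.

\medskip
{\bf The orbit $D_4$.} Here $J$ has type $2A_2$. By Corollary \ref{smalllevi}
it suffices to apply Lemma \ref{count} to $V=\End M$. Under the subalgebra of
type $3A_2$, the module $M$ is the sum of three $9$-dimensional modules, one for
each pair of factors. Replacing the third factor by its Cartan subalgebra splits
two of these into three pieces each. Thus $M$ is a sum of seven irreducible
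$L_J$-modules. They are pairwise non-isomorphic, since $M$ is minuscule, so
$\dim V^{L_J}=7$.

An element $e$ of the orbit is regular nilpotent in $\mathfrak{so}_8$, and has
Jordan type $(7,1)$ on $\C^8$. So none of the seven covariants $x\mapsto x^m$,
$0\le m\le6$, vanishes at $e$. This proves normality.

\medskip
{\bf The orbits $A_4+A_1$ and $D_5(a_1)$.} Now $J$ has type $A_2+2A_1$ or
$A_2+A_1$. Only $\theta$ could be extra, and $\dim\g^{L_J}$ is $2$ or $3$,
respectively. Define covariants $\nabla_m:\g\to\g^*\simeq\g$ of degree $m$ by
$\nabla_m(x)(y)=\tr_M(x^my)$. Clearly $\nabla_1$ vanishes only at $0$. The orbit
$A_4$ lies in both closures, and $D_4$ lies in the closure of $D_5(a_1)$. By
Lemma \ref{count}, it is therefore enough to check that $\nabla_4\ne0$ on $A_4$
and that $\nabla_5\ne0$ on $D_4$.

Under the Levi subalgebra $\mathfrak{sl}_5$, the nontrivial constituents of $M$
are $(\wedge^2\C^5)^*$, $(\C^5)^*$ and two copies of $\C^5$. For
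$x\in\mathfrak{sl}_5$, put $p_j=\tr_{\C^5}x^j$. The trace of $x^5$ on
$\wedge^2\C^5$ is $-11p_5+10p_2p_3$, so
$$\tr_Mx^5=12p_5-10p_2p_3.$$
Differentiating at a regular nilpotent $e\in\mathfrak{sl}_5$ gives
$\tr_M(e^4y)=12\tr_{\C^5}(e^4y)$ for $y\in\mathfrak{sl}_5$. Hence
$\nabla_4(e)\ne0$.

In $\mathfrak{so}_8$, let $e$ be the sum of the simple root vectors and let $y$
be a lowest root vector. Triality fixes both, so
$\tr_M(e^5y)=3\tr_{\C^8}(e^5y)$. The matrix $e^5$ is a nonzero element of
$\mathfrak{so}_8$ of height $5$, that is, a highest root vector. Hence this
trace is nonzero, and $\nabla_5(e)\ne0$.

\section{$D_4(a_1)$, $A_2+2A_1$, $A_2$}\label{maximal}

These are the orbits $\orbit_J$ for the three subsets in Proposition
\ref{casimir}. Suppose that $\mu$ is extra in degree $n$. By \eqref{extra} and
(B), we have $Q(\mu)\le u(n)$. As $V_\mu$ occurs in $H^0(S^n\uni_J^*)$, (B) also
gives $(\mu,\om_k)\ge n$, so $Q(\mu)\ge v(n)$. Part (3) of the proposition now
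forces $Q(\mu)\le30$.

The numbers $(\om_i,2\rho)$ are $16,30,42,30,16,22$, and $\om_3$ and
$\om_6=\theta$ are the only fundamental weights in the root lattice. Thus
$(\mu,2\rho)\ge32$ unless $\mu$ is $0$ or $\theta$. These two weights are
excluded by Lemma \ref{count}, so the three closures are normal.

\section{$3A_1$, $A_5$}\label{quartics}

The group $GL_6$ has orbits of dimensions $20,19,15,10,0$ on $\wedge^3\C^6$.
The group $GL_2^3$ has orbits of dimensions $8,7,5,5,5,4,0$ on
$\C^2\otimes\C^2\otimes\C^2$. In both cases the complement of the open orbit is
defined by an irreducible quartic $q$ (see \cite{KW} and
\cite[Chapter 14]{GKZ}). The dimensions show that the hypersurface $q=0$ is
smooth in codimension one, so it is normal.

\medskip
{\bf The orbit $3A_1$.} Take $J=\Pi\setminus\{\al_6\}$, so that
$\uni_J/[\uni_J,\uni_J]=\wedge^3\C^6$. Let $Z$ be the zero set of $q$ in
$\uni_J$. The weight of $q$ is a multiple of $\om_6$ in which $\al_6$ has
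coefficient $4$, so it is $2\theta$. Hence
$H^1(Y_J,\mathcal I)=H^1(\uni_J;2\theta)=0$ by (V). By Section \ref{maximal} and
Lemma \ref{descent}, $G\cdot Z$ is the normal closure of an orbit of dimension
$40$. The only such orbit is $3A_1$.

\medskip
{\bf The orbit $A_5$.} The argument is the same, except that the weight of $q$
must first be made dominant. For this we prove a special case of the theorem of
\cite{So3}.

\begin{lem}\label{move}
Let $\al\in J$ and $\beta\in\Pi\setminus J$ be adjacent, and both orthogonal to
$J\setminus\{\al\}$. Put $\gamma=\al+\beta$ and
$J'=(J\setminus\{\al\})\cup\{\beta\}$. If $(\la,\al)=0$ and $(\la,\beta)=-2$,
then $H^i(\uni_J;\la)\simeq H^i(\uni_{J'};\la+2\gamma)$ for all $i$.
\end{lem}

\begin{proof}
If $V'\subset V$ are $B$-stable and $V/V'$ is a line of weight $-\delta$, there
is a long exact sequence
$$\dots\to H^i(V;\nu+\delta)\to H^i(V;\nu)\to H^i(V';\nu)\to\cdots.$$
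Let $V=\uni_J\cap\uni_{J'}$ and $K=J\cup\{\beta\}$. The quotients $\uni_J/V$,
$V/\uni_K$ and $\uni_{J'}/V$ are lines of weights $-\beta$, $-\gamma$ and
$-\al$. By (D), the groups
$$H^*(\uni_J;\la+\beta),\quad H^*(\uni_K;\la),\quad
H^*(\uni_K;\la+\gamma),\quad H^*(\uni_{J'};\la+2\gamma+\al)$$
all vanish: use $\al$ for the first, $\beta$ and then $\al$ for the second, and
$\beta$ for the last two. These four vanishings give, in turn,
\[H^i(\uni_J;\la)\simeq H^i(V;\la)\simeq H^i(V;\la+\gamma)\simeq
H^i(V;\la+2\gamma)\simeq H^i(\uni_{J'};\la+2\gamma).\qedhere\]
\end{proof}

Take $J=\{\al_2,\al_4,\al_6\}$. The roots $-\al_3-\sm\Gamma$ with
$\Gamma\subset J$ are the weights of a quotient $\C^2\otimes\C^2\otimes\C^2$ of
$\uni_J$. Let $Z$ be the zero set of $q$ in $\uni_J$. The weight of $q$ is
$\la=(0,2,4,2,0;2)$. Apply Lemma \ref{move} with $(\al,\beta)$ equal to
$(\al_2,\al_1)$, then $(\al_4,\al_5)$, then $(\al_6,\al_3)$. The weight becomes
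$$(2,4,4,2,0;2),\qquad(2,4,4,4,2;2),\qquad(2,4,6,4,2;4)=2\theta,$$
and $J$ ends as $\{\al_1,\al_3,\al_5\}$. So $H^1(\uni_J;\la)=0$ by (V). By
Section \ref{top} and Lemma \ref{descent}, $G\cdot Z$ is the normal closure of
an orbit of dimension $64$.

To identify it, let $h=[2,1,0,1,2;1]$ be the diagram of $A_5$. The root spaces
$\g_{-\delta}$ with $\delta(h)\ge2$ span a subspace of $\uni_J$ that meets this
orbit. A quartic monomial in the coordinates of this subspace has $h$-weight at
least $8$, whereas $\la(h)=6$. So $q$ vanishes on the subspace, and $G\cdot Z$
contains $A_5$. As $A_5$ has dimension $64$, its closure is $G\cdot Z$.

\section{$2A_2+A_1$}\label{cubic}

Take $J=\Pi\setminus\{\al_3\}$. Then $X=\uni_J/[\uni_J,\uni_J]$ is
$\C^2\otimes\C^3\otimes\C^3$, which we view as the space of pairs $(x_1,x_2)$ of
$3\times3$ matrices. Let
$$\phi(x_1,x_2)=\det(sx_1+tx_2),$$
a binary cubic in $s,t$. The cubes of linear forms make up the cone $C$ over
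the twisted cubic, of codimension two in the space of binary cubics. Let $Z_0$
be the scheme $\phi^{-1}(C)$, and let $Z$ be its preimage in $\uni_J$. We check
the hypotheses of Lemma \ref{descent}; that no weight is extra for $J$ was shown
in Section \ref{maximal}.

\medskip
{\bf Step 1: $Z$ is normal of codimension two.} First, $\phi^{-1}(0)$ has
codimension at least four in $X$. On it $x_1$ is singular, and the condition
$\operatorname{rank}x_1\le1$ already has codimension four. The condition
$\operatorname{rank}x_1=2$ has codimension one, and under it we may take
$$x_1=\begin{pmatrix}I_2&0\\0&0\end{pmatrix},\qquad
x_2=\begin{pmatrix}y&p\\p'&z\end{pmatrix}.$$
Then $\phi=0$ means $z=p'p=p'yp=0$, which has codimension three.

Since $\phi$ is homogeneous, all its fibers have codimension at least four, so
$\phi$ is flat. As $C$ is Cohen--Macaulay, $Z_0$ is Cohen--Macaulay of pure
codimension two.

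Near a point where $\phi\ne0$ we may assume, using $SL_2$, that $x_1$ is
invertible. There $Z_0$ is defined by the two basic invariants of the traceless
part of $x_1^{-1}x_2$. So it is the product of $GL_3\times\C$ and the nilpotent
cone of $\mathfrak{sl}_3$, which is reduced and normal \cite{Ko1}. The remaining
locus $\phi^{-1}(0)$ has codimension at least two in $Z_0$. By Serre's criterion
$Z_0$ is normal. Being a cone, it is connected, hence irreducible. The same then
holds for $Z$.

\medskip
{\bf Step 2: the ideal of $Z$.} The ideal of $C$ is generated by the three
coefficients of the Hessian, and their syzygies are freely generated by two
linear ones. Pulling back along the flat map $\phi$ gives $P_J$-equivariant
resolutions
$$0\to S^{n-9}\uni_J^*\otimes F_2\to S^{n-6}\uni_J^*\otimes F_1\to I_n\to0$$
of the graded pieces of the ideal of $Z$. Here $F_1$ and $F_2$ are irreducible
$L_J$-modules of dimensions $3$ and $2$, on which both factors $SL_3$ act
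trivially. Their weights have inner products $6$ and $9$ with $\om_3$. Since
$(\om_3,\om_3)=6$ and $(\om_3,\om_6)=3$, their highest weights are
$$\eta_1=2\om_6,\qquad\eta_2=\om_3+\om_6.$$
The Borel--Weil theorem on $P_J/B$ gives
$H^i(S^n\uni_J^*\otimes F_j)=H^i(S^n\uni_J^*\otimes\eta_j)$. So
$H^1(Y_J,\mathcal I)=0$ will follow once these groups vanish for all $i>0$.

\medskip
{\bf Step 3: vanishing.} Fix $j$, and put $\eta=\eta_j$ and $\tau=(\eta,\om_3)$.
Suppose that $V_\mu$ occurs in $H^i(S^n\uni_J^*\otimes F_j)$ for some $i>0$,
with $n$ as small as possible. Then $n\ge1$, since $\eta$ is dominant.

By (B), $\mu+\rho=w(\la+\rho)$, where $w\ne1$ and $\la$ is an $L_J$-dominant
weight of $S^n\uni_J^*\otimes F_j$. Hence $(\la+\rho,\al_3)<0$, and
$\mu+\rho\ge s_{\al_3}(\la+\rho)\ge\la+\rho+\al_3$. It follows that
$(\mu,\om_3)\ge n+\tau+1$. By Proposition \ref{casimir}(2),
$$Q(\mu)\ge v(n+\tau+1)\ge v(n)+v(\tau+1).$$

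On the other hand, Lemma \ref{koszul} and (B) give $Q(\mu)=Q(\eta+\nu)$ for a
weight $\nu$ of $\wedge^n\p_J$. The only root of $\p_J$ having positive inner
product with $\eta$ is $\al_6$, so $(\eta,\nu)\le2$. By Proposition
\ref{casimir}(1) and (3),
$$Q(\mu)=Q(\eta)+Q(\nu)+2(\eta,\nu)\le Q(\eta)+u(n)+4<Q(\eta)+4+v(n).$$
But $Q(\eta_1)+4=56<v(7)$ and $Q(\eta_2)+4=82<v(10)$. In both cases the two
estimates contradict each other.

\medskip
By Lemma \ref{descent}, $G\cdot Z$ is the normal closure of an orbit of
dimension $54$ or $56$. This orbit is $2A_2+A_1$ or $A_3+A_1$. Section
\ref{nonnormal}, which does not use the present one, shows that the closure of
$A_3+A_1$ is not normal. So the orbit is $2A_2+A_1$.

\section{$2A_1$, $A_1$, $0$}

Kempf proved that $G\cdot V$ is normal whenever $V\subset\g$ is a completely
reducible submodule for a parabolic subgroup \cite{Ke} (see also \cite{He}).
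For $2A_1$, take the abelian nilradical $\uni_J$ with $J$ of type $D_5$. For
$A_1$, take the lowest root space. The zero orbit is a point.

\section{The non-normal nilpotent varieties}\label{nonnormal}

Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple with $e\in\orbit$ and $h$
dominant. Let $\g_i$ be the $i$-eigenspace of $\ad h$, and let $N=\theta(h)$ be
the largest eigenvalue. Evaluation at $e$ identifies the equivariant maps
$\orbit\to\g$ with the fixed space $\g^{G_e}$ of the centralizer $G_e$.

If $\overline{\orbit}$ is normal, every such map extends to $\overline{\orbit}$,
whose boundary has codimension at least two. It then lifts to a covariant, by
complete reducibility. On the nilpotent cone, the covariants $\g\to\g$ are
spanned by six homogeneous ones, whose degrees are the exponents $1,4,5,7,8,11$
\cite{Ko1}. A covariant of degree $m$ sends $e$ into $\g_{2m}$. So normality
implies
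\begin{equation}\label{necessary}
\dim\g^{G_e}\le\#\{\text{exponents }m:\ 2m\le N\}.
\end{equation}
This fails for the five remaining orbits:
$$
\begin{array}{l|c|c|c|c}
\orbit&h&N&\text{right side of \eqref{necessary}}&\dim\g^{G_e}\\ \hline
A_4&[2,0,0,0,2;2]&8&2&3\\
2A_2&[2,0,0,0,2;0]&4&1&2\\
A_3+A_1&[0,1,0,1,0;1]&6&1&\ge2\\
A_3&[1,0,0,0,1;2]&6&1&\ge2\\
A_2+A_1&[1,0,0,0,1;1]&4&1&\ge2
\end{array}
$$

It remains to justify the last column. In all five cases $G_e$ is connected.
The first two orbits are $\orbit_J$ for $J$ of type $A_3$ and $D_4$. By
connectedness, $Y_J\to\overline{\orbit}$ is birational. Hence $\C[\orbit]=R_J$,
and (M) gives $\dim\g^{G_e}=6-|J|$.

In the other three cases $\al_6(h)>0$, so $\g_N$ is the highest root line. The
unipotent radical of $G_e$ acts trivially on it. The centralizer of the triple
is a Levi factor of $G_e$, and preserves the nondegenerate form
$(x,(\ad f)^Ny)$ on $\g_N$. It therefore acts by $\pm1$, and so trivially, being
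connected. Thus $\g^{G_e}$ contains $\C e\oplus\g_N$. This completes the proof
of Theorem \ref{main}.

\section{Conclusions}

Proposition \ref{length} and Corollary \ref{smalllevi} hold, with the same
proofs, in every simply-laced type. The estimates in Proposition \ref{casimir}
can be made for any maximal parabolic whose Levi factor has components of type
$A$. We do not claim that they suffice to decide normality in $E_7$ or $E_8$.
The second theorem of \cite{So1}, on multiplicities of small representations,
is not needed for the classification and has not been treated here.

\end{document}
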